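\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\mc}{\overline{\mu}}
\newcommand{\mun}{\underline{\mu}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Inv}{\mathsf{Inversion}}
\newcommand{\cball}{\overline{\mathrm{B}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\lb}{lb}
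\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Inversion of Real Functions]{Inversion of Real Functions:\\ Moduli, Smoothness and Sharp Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of inverting an injective real function depends on its moduli of continuity and of unicity. R\"osnick-Neugebauer (2018) bounded it exponentially in a threefold composition of these moduli, and polynomially for bi-Lipschitz functions. We replace this by upper and lower bounds that match unconditionally, and extend them to higher smoothness. For maps $[0,1]^d\to\IR^e$ that are H\"older smooth of order $s$ and have a $1/\beta$-H\"older inverse, inversion to $n$ bits takes polynomial time if $s\ge\beta$. If $s<\beta$, it takes $\Theta(2^{D(\beta/s-1)n})$ queries, where $D=d$ for $e>d$ and $D=d-1$ for $e=d\ge2$. We also answer two questions from that work. Gevrey functions with a polynomial modulus of unicity can be inverted in polynomial time. In contrast, if $\PT\ne\UP$, then some smooth polynomial-time function with a barely superlinear modulus of unicity has no polynomial-time inverse.
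\end{abstract}

\maketitle

\section{Introduction}

Solving an equation $f(x)=y$ that is known to have exactly one solution is among the basic tasks of numerical analysis. On a compact domain it is a computable task, and two moduli govern its complexity. A modulus of continuity $\mc$ says how many bits of $x$ determine $n$ bits of $f(x)$. A modulus of unicity $\mun$ says how many bits of $f(x)$ determine $n$ bits of $x$.

Ko \cite[Thm.~4.6, 4.23, 4.26]{Ko91} studied polynomial-time functions with polynomial $\mun$. On an interval their inverses are polynomial-time computable. On the square this remains true if $\PT=\NP$, and it fails if $\PT\ne\UP$. R\"osnick-Neugebauer \cite[\S5.2]{RN18} treated $\Inv$ as an operator in the second-order framework of \cite{KC12}, for functions on compact subsets of $\IR^d$. His theorem bounds the time exponentially in a threefold composition of the moduli; up to shifts of the arguments, its proof keeps
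\begin{equation}\label{eq:old}
 2^{d(\mun(\mc(\mun(n)))-\mun(n))}
\end{equation}
candidate points. For bi-Lipschitz functions this gives parameterized polynomial time. He also showed that some bi-H\"older polynomial-time function has no polynomial-time inverse if $\PT\ne\UP\cap\mathsf{co}\UP$. He asked whether Ko's hard function can be made smooth, and what inversion costs for smooth and for Gevrey functions \cite[\S6]{RN18}. We know of no later improvement of these results.

Our methods have several precedents. Refining a grid in rounds is the strategy of \cite{RN18}. In global optimization, Munos \cite{Mun11} showed that the gap between a smoothness and a growth exponent governs the cost, with exponentially fast convergence when they agree; see \cite{WBS18} for higher smoothness and noisy values. Bisection by the topological degree goes back at least to Kearfott \cite{Kea79}. It leads to the exponent $d-1$ for degrees and fixed points of Lipschitz maps \cite{BS86,HPV89,CD08}, whose lower bounds do not impose injectivity. Polynomial approximation is the known route to efficient operations on Gevrey functions \cite{LLM01,KMRZ15}. Coding witnesses into small bumps is due to Ko and Friedman \cite{KF82,Ko91}, and hiding a solution at the end of a path appears in \cite{Ald83,HPV89}.

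\subsection*{Results obtained in this paper}

The quantity that determines the cost of $\Inv$ is the \emph{excess}
\[
 \Delta(n)\coloneqq\mc(\mun(n))-n .
\]
In Section~\ref{sec:compact} we replace \eqref{eq:old} by $2^{d\Delta(n)}$ and prove this optimal, up to shifts of $n$ and polynomial factors, for every pair of strictly increasing moduli (Theorem~\ref{thm:compact}). In particular, polynomially bounded moduli admit polynomial time exactly if $\Delta(n)=\bigO(\log n)$.

Section~\ref{sec:cube} treats total functions $[0,1]^d\to\IR^e$. For $e=d$ the factor $d$ drops to $d-1$ (Theorem~\ref{thm:cube}). Our main result, Theorem~\ref{thm:smooth}, adds smoothness of any order $s>0$. If the inverse is $1/\beta$-H\"older, then $s\ge\beta$ gives polynomial time, and for $s<\beta$ we determine the number of queries up to a constant factor. On the cube, the bi-Lipschitz result of \cite{RN18} is the case $s=\beta=1$. For Lipschitz maps of the square into the plane, the bound $2^{2\beta(\beta-1)n}$ from \eqref{eq:old} becomes $\Theta(2^{(\beta-1)n})$. For $\beta>1$ the threshold $s=\beta$ persists for homeomorphisms of the cube (Theorem~\ref{thm:homeo}). Gevrey functions need only a polynomial $\mun$ (Theorem~\ref{thm:gevrey}).

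Section~\ref{sec:nonuniform} shows that the same threshold holds for single polynomial-time functions if $\PT\ne\UP$. This hypothesis is implied by the one used in \cite{RN18}. Under it, $C^\infty$ functions are always easy to invert when $\mun$ is linear, but not when $\mun$ is only slightly larger (Theorem~\ref{thm:up}).

\subsection*{Preliminaries, nomenclature}

Let $I\coloneqq[0,1]$, $\lb\coloneqq\log_2$, $\ID_m\coloneqq2^{-m}\mathbb Z$ and $\ID\coloneqq\bigcup_m\ID_m$. We write $\|\cdot\|$ for the maximum norm, $\cball(x,r)$ for its closed balls, and $|\cdot|$ for the Euclidean norm. For a multi-index $\alpha$, its order is $|\alpha|$. A \emph{dyadic cube} of side $2^{-g}$ is a closed axis-parallel cube of that side with vertices in $\ID_g^d$.

The dimensions $d,e$ are fixed, as are the exponents $s,\beta,\ell$ introduced below. Constants $c,C$ and those hidden in $\bigO,\Omega,\Theta$ may depend on them and may change from line to line. For $e\ge d$ put
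\[
 D\coloneqq d-1\quad\text{if }e=d,\qquad D\coloneqq d\quad\text{if }e>d .
\]

\section{Model, representations and complexity}\label{sec:model}

We use function-oracle Turing machines and the representations of \cite[\S5]{RN18}, which we recall first. We then collect the arguments that several proofs share.

\subsection{Names and the inversion problem}

Let $f$ map a compact subset of $\IR^d$ into $\IR^e$. Functions $\mc,\mun\colon\IN\to\IN$ are moduli of \emph{continuity} and of \emph{unicity} of $f$ if, for all $x,y\in\dom f$ and $n\in\IN$,
\begin{align*}
 \|x-y\|\le2^{-\mc(n)}&\implies\|f(x)-f(y)\|\le2^{-n},\\
 \|f(x)-f(y)\|\le2^{-\mun(n)}&\implies\|x-y\|\le2^{-n}.
\end{align*}

\emph{Convention.} As in the proof in \cite{RN18}, moduli are strictly increasing. Thus $\mu(a+b)\ge\mu(a)+b$ for either modulus $\mu$, and $\Delta$ is non-negative and non-decreasing.

\begin{defi}[names]\label{def:names}
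Let $S\subseteq I^d\cap\dom f$ be compact and non-empty. A \emph{name} of $(f,S)$ consists of moduli $\mc,\mun$ of $f$ and oracles $\psi,\phi$ with the following properties.
\begin{enumerate}
\item Each set $B_g\coloneqq\{p\in\ID_g^d\mid\psi(p,0^g)=1\}$ has Hausdorff distance at most $2^{-g}$ from $S$.
\item If $p\in\ID^d$ and $\cball(p,2^{-\mc(m+1)})$ meets $\dom f$, then this ball contains an $x'\in\dom f$ with $\|\phi(p,0^m)-f(x')\|\le2^{-m-1}$.
\end{enumerate}
For $S=\dom f=I^d$ we use only the consequence $\|\phi(p,0^m)-f(p)\|\le2^{-m}$ for $p\in I^d\cap\ID^d$.
\end{defi}

\begin{defi}[inversion, cost]\label{def:invert}
A machine \emph{inverts} $f$ on $S$ if, given a name and an input $(q,0^n)$ with $q\in\ID^e$, it outputs a point within $2^{-n}$ of every $x\in S$ that satisfies
\begin{equation}\label{eq:promise}
 \|f(x)-q\|\le2^{-\mun(n+1)-2}.
\end{equation}
It has \emph{cost} $T$ if it asks $\bigO(T)$ queries, and its time is $T$ times a polynomial in the lengths of the input and of the longest query and answer.
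\end{defi}

Run with $n+1$ in place of $n$, such a machine yields a name of $(f|_S)^{-1}$ with modulus of continuity $m\mapsto\mun(m+1)+2$ and modulus of unicity $\mc$. It therefore realizes the operator $\Inv$ of \cite{RN18}. Our algorithms are deterministic, and their queries have length polynomial in $n$, the parameters and the values of the moduli that they use.

Our lower bounds use only inputs with $q=f(x)$, so they apply to every realizer of $\Inv$. They count queries in the worst case, and they hold for randomized machines that succeed with probability $2/3$.

\subsection{Classes of functions}

\begin{defi}[H\"older smoothness]
Let $s>0$ and $\beta\ge1$ be rational, and write $s=\sigma+\nu$ with $\sigma\in\IN$ and $0<\nu\le1$. A function is \emph{$s$-smooth with constant $L$} if it is $C^\sigma$ and
\[
 \|\partial^\alpha f(x)-\partial^\alpha f(y)\|\le L\|x-y\|^\nu\qquad\text{for }|\alpha|=\sigma .
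\]
For an integer $L\ge1$, the class $\cF(s,\beta,L)$ consists of all such $f\colon I^d\to\IR^e$ that also satisfy
\[
 \|x-y\|^\beta\le L\|f(x)-f(y)\| .
\]
On this class we use $\mun(n)\coloneqq\lceil\beta n\rceil+\lceil\lb L\rceil$.
\end{defi}

For $s\le1$ these are the bi-H\"older functions, and for $s=\beta=1$ the bi-Lipschitz functions.

\subsection{Common proof arguments}

\subsubsection*{Adversary argument}
In lower bounds we use the \emph{canonical} oracle $\phi$ of $f$. On $(p,0^m)$ it takes a point of $\dom f$ nearest to $p$, with a fixed rule for ties, and rounds the value of $f$ there to $\ID_{m+1}^e$. All members of a family get the same moduli, the same $\psi$ and the same padding of answers.

\begin{lem}[adversary]\label{lem:adv}
Let $f_*$ and $f_z$, for $z$ in a finite set $Z$, have the same domain $S$. Let $f_z$ agree with $f_*$ outside a set $U_z$, where the $U_z$ are pairwise disjoint. Suppose that $f_z(x_z)=q$ for a fixed $q\in\ID^e$, and that no ball of radius $2^{-n}$ contains $x_z$ for more than half of all $z$. Then inverting all $f_z$ on input $(q,0^n)$ requires $|Z|/6$ queries.
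\end{lem}

\begin{proof}
Suppose $T$ queries suffice. Fix the random bits and run the machine with the canonical oracle of $f_*$, stopping it if it exceeds $T$ queries. Each query is answered differently by at most one $f_z$. So all but $T$ of the $f_z$ produce the same run, and its output is correct for at most half of all $z$. Averaging gives $2/3\le T/|Z|+1/2$.
\end{proof}

\subsubsection*{Real algebraic geometry}
Formulas are first-order formulas over the ordered field $\IR$ with rational coefficients.

\begin{fact}[{\cite[Ch.~2 and 5]{BCR98}, \cite{Ren92}}]\label{fact:rag}\leavevmode
\begin{enumerate}
\item Every formula is equivalent to a quantifier-free one. Hence a fixed formula can be evaluated at rational arguments in polynomial time.
\item For each formula $\varphi(a,u)$, those sets $\{u\mid\varphi(a,u)\}$ that are finite have bounded cardinality.
\item In a fixed number of variables, the solvability of a system of polynomial inequalities is decidable in time polynomial in their number, degrees and bit size.
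\end{enumerate}
\end{fact}

\subsubsection*{Topological degree}
Let $Q\subset\IR^d$ be a cube. For continuous $G\colon\partial Q\to\IR^d\setminus\{0\}$, let $\deg G$ be its Brouwer degree \emph{modulo $2$}.

\begin{fact}[{\cite[Ch.~1--3]{Llo78}, \cite[Prop.~2.30]{Hat02}}]\label{fact:deg}\leavevmode
\begin{enumerate}
\item $\deg G$ is invariant under homotopies that avoid $0$.
\item Let $F\colon Q\to\IR^d$ be continuous, injective and non-zero on $\partial Q$. Then $\deg F|_{\partial Q}=1$ if and only if $F$ has a zero.
\item If a unit vector has finitely many preimages under $G/|G|$, and $G/|G|$ is a local homeomorphism at each of them, then $\deg G$ is the parity of their number.
\end{enumerate}
\end{fact}

\section{Inversion on compact sets}\label{sec:compact}

We begin with the setting of \cite{RN18}, where only the moduli are known.

\begin{thm}[complexity of $\Inv$ on compact sets]\label{thm:compact}\leavevmode
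\begin{enumerate}
\item One machine inverts every $(f,S)$ at cost $\sum_{i\le n+4}2^{d\Delta(i)}$.
\item Let $e\ge d$, and fix any moduli $\mc,\mun$ and any $n\ge4$ with $\Delta(n-4)\ge3$. Inverting all functions with these moduli to precision $n$ requires $\frac16\,2^{d(\Delta(n-4)-1)}$ queries.
\end{enumerate}
\end{thm}

The bound \eqref{eq:old} comes from keeping all candidates of a round and packing balls around their images. It is enough to keep one candidate, since the modulus of unicity forces all of them to lie near the solution. The counting then takes place in the domain.

\begin{proof}
(1) Let $x$ satisfy \eqref{eq:promise}. Starting from $p_0\coloneqq0$, we compute points $p_1,\dots,p_{n+1}$ with
\begin{equation}\label{eq:inv}
 \|p_i-x\|\le2^{1-i}
\end{equation}
and output the last one. In round $i$ put $m\coloneqq\mun(i)$ and $g\coloneqq\mc(m+3)\ge i$. Let $p_i$ be the first $p\in B_g\cap\cball(p_{i-1},2^{3-i})$ with
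\[
 \|\phi(p,0^{m+2})-q\|\le\tfrac58\,2^{-m}.
\]
If there is none, output $0$.

For every $p\in B_g$, Definition~\ref{def:names} provides an $x_p\in\dom f$ with $\|x_p-p\|\le2^{-g}$ and $\|\phi(p,0^{m+2})-f(x_p)\|\le\frac182^{-m}$. Also $\|f(x)-q\|\le\frac142^{-m}$.

Some $p\in B_g$ lies within $2^{-g}$ of $x$, and hence in $\cball(p_{i-1},2^{3-i})$. For it, $\|x_p-x\|\le2^{1-g}\le2^{-\mc(m+2)}$, so $\|f(x_p)-f(x)\|\le\frac142^{-m}$. Since $\frac18+\frac14+\frac14=\frac58$, this $p$ passes the test.

Conversely, any $p$ that passes has $\|f(x_p)-f(x)\|\le(\frac18+\frac58+\frac14)2^{-m}=2^{-\mun(i)}$. So $\|p-x\|\le2^{-g}+2^{-i}$, which proves \eqref{eq:inv}. The round inspects $\bigO(2^{d(g-i)})$ points, and $g-i\le\Delta(i+3)+3$.

(2) Appending zero coordinates reduces the claim to $e=d$. Put
\[
 j\coloneqq n-4,\quad r\coloneqq2^{-j},\quad\lambda\coloneqq2^{j-\mun(j)},\quad g\coloneqq\mc(\mun(j)),\quad S\coloneqq\ID_g^d\cap(r/2,r]^d .
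\]
The grid $S$ has $M\coloneqq2^{\Delta(j)-1}\ge4$ points per side. Let $f_*(x)\coloneqq\lambda x$ on $S$. For $z\in S$, obtain $f_z$ by changing the value at $z$ to $0$.

We have $\|f_z(x)-f_z(y)\|\ge\lambda\|x-y\|$, because $\|x\|\ge r/2\ge\|x-z\|$ on $S$. This gives the unicity condition at all precisions $i\ge j$, since $\mun(i)-\mun(j)\ge i-j$. For $i<j$ it holds because $S$ has diameter less than $r$.

The image of $f_z$ has diameter at most $\lambda r=2^{-\mun(j)}$. This gives the continuity condition at all precisions $m\le\mun(j)$. For larger $m$ we have $\mc(m)>g$, and $\|x-y\|\le2^{-\mc(m)}$ forces $x=y$.

A ball of radius $2^{-n}=r/16$ sees at most $M/4+1\le M/2$ values of the first coordinate. Now apply Lemma~\ref{lem:adv} with $q=0$.
\end{proof}

If $S$ is only known to lie in $\cball(0,2^b)$ with $b\ge0$, the first round searches $\cball(0,2^b+1)$. The cost of that round alone grows by a factor $\bigO(2^{db})$.

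\begin{cor}
Let $e\ge d$ and let $\mc,\mun$ be polynomially bounded. Then $\Inv$ for these moduli is computable in second-order polynomial time if and only if $\Delta(n)=\bigO(\log n)$.
\end{cor}

\section{Inversion on the cube}\label{sec:cube}

From now on $S=\dom f=I^d$ and $e\ge d$. This domain lets us interpolate $f$ and, for $e=d$, use the degree. We state the results first and postpone the proofs to the subsections below.

\begin{thm}[complexity of $\Inv$ under H\"older smoothness]\label{thm:smooth}\leavevmode
\begin{enumerate}
\item If $s\ge\beta$ or $D=0$, then $\cF(s,\beta,L)$ can be inverted at cost $L^{2D/s}(n+1)$, and hence in parameterized polynomial time.
\item If $s<\beta$ and $D\ge1$, then $\cF(s,\beta,L)$ can be inverted at cost $L^{2D/s}\,2^{D(\beta/s-1)n}$.
\item If $s<\beta$ and $D\ge1$, then for every sufficiently large $L$, inverting $\cF(s,\beta,L)$ requires $\Omega(2^{D(\beta/s-1)n})$ queries.
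\end{enumerate}
\end{thm}

Part (1) needs no assumption on the Jacobian, which may vanish. The next theorem is the analogue for arbitrary moduli. For $d=e=1$ it recovers the polynomial bound for the interval.

\begin{thm}[complexity of $\Inv$ on the cube]\label{thm:cube}\leavevmode
\begin{enumerate}
\item One machine inverts every $f\colon I^d\to\IR^e$ at cost $\sum_{i\le n+d+5}2^{D\Delta(i)}$.
\item Let $D\ge1$. There is a constant $c$ such that, for all $\mc,\mun$ and $n\ge c$, inverting the functions with moduli $\mc(\cdot+c)$ and $\mun(\cdot+c)$ requires $\frac16\,2^{D\Delta(n-c)}$ queries.
\end{enumerate}
\end{thm}

\begin{thm}[Gevrey functions]\label{thm:gevrey}
Fix an integer $\ell\ge1$. Suppose we are also given integers $A,B\ge1$ with $\|\partial^\alpha f\|\le AB^{|\alpha|}(|\alpha|!)^\ell$ on $I^d$ for all $\alpha$. Then $f$ can be inverted in time polynomial in $\mun(n+1)$, $B$, $\lb A$ and the lengths of the input and of the oracle answers.
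\end{thm}

For $e=d$, the hard instances behind Theorem~\ref{thm:smooth}(3) have their solutions on the boundary of the cube. Exponential hardness does not depend on this.

\begin{thm}[homeomorphisms]\label{thm:homeo}
Let $e=d\ge2$ and $\beta>\max\{1,s\}$. There are $L$ and $\varepsilon>0$ such that inverting the homeomorphisms of $I^d$ onto itself in $\cF(s,\beta,L)$ requires $\Omega(2^{\varepsilon n})$ queries.
\end{thm}

\subsection{Upper bounds}

We keep the rounds and the invariant \eqref{eq:inv}. Instead of testing grid points, we test whole cells on which $f$ is nearly a polynomial. For $e=d$ we test only the cells on the boundaries of a bounded number of cubes. Either one of them comes close to solving the equation, or the degree shows which cube contains the solution.

This requires computing the degree in time linear in the number of cells. We count intersections with a symbolically perturbed ray (cf.~\cite{EM90}), so that each cell can be treated on its own.

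\begin{lem}[degree, cell by cell]\label{lem:deg}
Fix $k$. Among the polynomial maps $I^{d-1}\to\IR^d$ of degree at most $k$ in each variable there is a set $\cW$, defined by a formula in the coefficients, with the following property. Let $\partial Q$ be divided into $(d-1)$-dimensional cubes, each identified affinely with $I^{d-1}$. Let $G\colon\partial Q\to\IR^d\setminus\{0\}$ be continuous and given on each such cell $E$ by a polynomial map $P_E$ of this degree. Then $\deg G$ is the parity of the number of cells with $P_E\in\cW$.
\end{lem}

\begin{proof}
Call a semialgebraic set $X\subseteq\IR^{d-1}$ \emph{large} if
\[
 \exists\varepsilon_1>0\ \forall t_1\in(0,\varepsilon_1)\ \cdots\ \exists\varepsilon_{d-1}>0\ \forall t_{d-1}\in(0,\varepsilon_{d-1}):\quad t\in X .
\]
A semialgebraic subset of $\IR$ contains or avoids some interval $(0,\varepsilon)$. By induction on the dimension, exactly one of $X$ and its complement is therefore large. Finite intersections of large sets are large, and large sets have positive measure by Fubini's theorem.

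For a polynomial map $P$ put $R_P\coloneqq(P_1/P_d,\dots,P_{d-1}/P_d)$ on $\{P_d>0\}$. Let $N(P,t)$ be the number of $u\in(0,1)^{d-1}$ with $P_d(u)>0$ and $R_P(u)=t$. By Fact~\ref{fact:rag}(2), the statement ``$N(P,t)$ is finite and odd'' is expressed by a formula. Let $X_P$ be the set of those $t$ for which it holds, and put $\cW\coloneqq\{P\mid X_P\text{ is large}\}$.

By Sard's theorem, almost every $t$ is a regular value of all $R_{P_E}$ and is not attained on the relative boundary of any cell. For such a $t$, the preimage of the direction $(t,1)$ under $G/|G|$ is compact and discrete, hence finite. Fact~\ref{fact:deg}(3) gives $\deg G\equiv\sum_EN(P_E,t)$.

For each cell take the large one among $X_{P_E}$ and its complement. The intersection of these sets has positive measure, so it contains a $t$ as above. For this $t$, the number $N(P_E,t)$ is odd exactly if $P_E\in\cW$.
\end{proof}

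\begin{prop}[one round]\label{prop:round}
Let $x$ satisfy \eqref{eq:promise}, let $1\le i\le n+1$ and $m\coloneqq\mun(i)$. Suppose we know $g\ge i$ and a power of two $k$ such that, on each dyadic cube of side $2^{-g}$ in $I^d$, $f$ is within $2^{-m-kd-4}$ of a polynomial map of degree at most $k$ in each variable. Given $p_{i-1}$ satisfying \eqref{eq:inv}, we can compute $p_i$ satisfying \eqref{eq:inv} by processing
\begin{enumerate}
\item $\bigO(2^{d(g-i)})$ cells in general, and
\item $\bigO(2^{(d-1)(g-i)})$ cells if $e=d$ and $k$ is fixed.
\end{enumerate}
Each cell takes at most $(k+1)^d$ queries, and time polynomial in $k$ and the lengths involved.
\end{prop}

\begin{proof}
A \emph{cell} is a dyadic cube of side $2^{-g}$ in $I^d$, or a facet of one. On a cell $E$, query $\phi$ with precision $m+kd+4$ at the equidistant grid with $k+1$ points per side. These points are dyadic. Let $P_E$ be the tensor-product interpolant of the answers.

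On their interval, the Lagrange basis polynomials for $k+1$ equidistant nodes are bounded by $\binom k0,\dots,\binom kk$. So interpolation on $E$ has norm at most $2^{kd}$. Comparing with the polynomial in the hypothesis gives
\[
 \|P_E-f\|\le(1+2\cdot2^{kd})\,2^{-m-kd-4}\le2^{-m-2}\quad\text{on }E .
\]
Call $E$ a \emph{hit} if $\|P_E(u)-q\|\le2^{-m-1}$ for some $u\in E$. This is decidable in polynomial time by Fact~\ref{fact:rag}(3).

Since $\|f(x)-q\|\le2^{-m-2}$, every cell containing $x$ is a hit. Conversely, if $u$ witnesses a hit, then $\|f(u)-f(x)\|\le2^{-m}$ and so $\|u-x\|\le2^{-i}$. Hence any vertex of any hit can serve as $p_i$.

Call a dyadic cube of side $2^{-i}$ in $I^d$ a \emph{block} if it meets $\cball(p_{i-1},2^{2-i})$. There are at most $10^d$ blocks, and one of them contains $x$. For (1), test all $d$-dimensional cells in all blocks.

For (2), test the $(d-1)$-dimensional cells on the boundaries of the blocks. If one is a hit, we are done. Otherwise $x$ lies on none of these boundaries, so it is interior to exactly one block.

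Let $Q$ be any block. Interpolants of adjacent cells agree on their common face, because both restrict to the interpolant of the same data there. So the maps $P_E-q$ form a continuous map $G$ on $\partial Q$, and
\[
 \|G-(f-f(x))\|\le2^{-m-1}<\|G\|\quad\text{pointwise on }\partial Q .
\]
The linear homotopy from $G$ to $f-f(x)$ thus avoids $0$. By Fact~\ref{fact:deg}(1,2), $\deg G=1$ if and only if $x\in Q$. We compute $\deg G$ by Lemma~\ref{lem:deg} and Fact~\ref{fact:rag}(1), and let $p_i$ be a vertex of the block of degree $1$.
\end{proof}

It remains to choose $k$ and $g$. In each case we start from $p_0=0$ and output $p_{n+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(1,2)]
Let $k\ge1$ be the least power of two with $k\ge s$. On a cube of side $2^{-g}$, the Taylor polynomial of degree $\sigma$ approximates $f$ within $CL2^{-gs}$. So we may take $g\coloneqq\max\{i,\lceil(m+\lceil\lb L\rceil)/s\rceil+c\}$. Then
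\[
 g-i\le\max\{0,\beta/s-1\}\,i+(2/s)\lb L+\bigO(1).
\]
Sum $2^{D(g-i)}$ over $i\le n+1$. In case (2) the sum is geometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}(1)]
Take $k\coloneqq1$ and $g\coloneqq\mc(m+d+4)$, and approximate by constants. Then $g-i\le\Delta(i+d+4)+d+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
On a cube of side $2^{-g}$, the Taylor polynomial of total degree $k-1$ has error at most
\[
 AB^k(k!)^\ell\,\frac{(d\,2^{-g})^k}{k!}\le A\,(dBk^{\ell-1}2^{-g})^k .
\]
Let $k$ be the least power of two with $k\ge m+4+\lb A$. Let $g\ge i$ be least with $2^g\ge2^{d+1}dBk^{\ell-1}$. The error is then at most $A2^{-(d+1)k}\le2^{-m-kd-4}$. Proposition~\ref{prop:round}(1) applies with $\bigO((Bk^{\ell-1})^d)$ cells in each of the $n+1\le\mun(n+1)$ rounds.
\end{proof}

\subsection{Hard functions}\label{sec:hard}

Let $D\ge1$ and $N\coloneqq D+1$. We construct maps from the half-space $H\coloneqq\{(x',x_N)\in\IR^D\times\IR\mid x_N\ge0\}$ to $\IR^N$. If $e=d$, we restrict them to $I^N=I^d$. If $e>d$, we restrict them to the face $I^d\times\{0\}$ and append zero coordinates to their values. All solutions of interest will lie on the face $x_N=0$, so one construction serves both cases.

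The maps have the form $\Phi\circ h$. The map $h$ stretches a tiny cell at the boundary into a long finger, whose tip does not reveal the position of the cell. It does so without bringing points much closer together. The map $\Phi$ then shrinks the finger until its derivatives are small.

Put $\chi(t)\coloneqq\xi(t)/(\xi(t)+\xi(1-t))$, where $\xi(t)\coloneqq\exp(-1/t)$ for $t>0$ and $\xi(t)\coloneqq0$ otherwise. This function is smooth, non-decreasing and polynomial-time computable. It equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\subsubsection*{The shrinking map}
Let $w\colon\IN\to\IN$ be strictly increasing, so that $\lambda_j\coloneqq2^{j-w(j)}\le1$ is non-increasing. Define
\[
 \rho(t)\coloneqq\lambda_{j+1}+(\lambda_j-\lambda_{j+1})\,\chi(2^{j+3}t-4)\qquad\text{for }2^{-j-1}\le t\le2^{-j},
\]
and $\rho(t)\coloneqq\lambda_0$ for $t\ge1$. Then $\rho$ is smooth and non-decreasing on $(0,\infty)$. Put $\Phi(u)\coloneqq\rho(|u|)\,u$ and $\Phi(0)\coloneqq0$.

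\begin{lem}[properties of $\Phi$]\label{lem:Phi}\leavevmode
\begin{enumerate}
\item $\Phi(u)=\lambda_ju$ on the shell $A_j\coloneqq\{u\mid\frac582^{-j}\le|u|\le2^{-j}\}$.
\item $\|\partial^\alpha\Phi(u)\|\le C_\alpha2^{j|\alpha|-w(j)}$ for $2^{-j-1}\le|u|\le2^{-j}$.
\item For $i\in\IN$, if $|u-v|>2^{-i}$, then $|\Phi(u)-\Phi(v)|>2^{-w(i+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds by definition, and (2) follows by substituting $2^ju$ for $u$. For (3) let $|u|\ge|v|$, $a\coloneqq\rho(|u|)$ and $b\coloneqq\rho(|v|)$, with $b\coloneqq0$ if $v=0$. Then
\[
 \langle\Phi(u)-\Phi(v),u-v\rangle=\tfrac{a+b}2|u-v|^2+\tfrac{a-b}2(|u|^2-|v|^2)\ge\tfrac a2|u-v|^2 .
\]
Since $|u|>2^{-i-1}$, we have $a\ge\lambda_{i+1}$. The claim follows by Cauchy--Schwarz.
\end{proof}

\subsubsection*{Fingers}
Let $c_0$ be least with $2^{c_0}\ge64N$, and let $e_1$ be the first unit vector of $\IR^D$. A \emph{finger of level $j$} is given by points $b=b_1e_1$ and $z$ in $\IR^D$ and numbers $r,\delta>0$ with
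\[
 \tfrac342^{-j}\le b_1\le\tfrac{13}{16}2^{-j},\qquad r\le2^{-j-c_0},\qquad\|z-b\|+\delta\le r .
\]
Its \emph{base} is $U\coloneqq\{x\in H\mid\|x-(z,0)\|<\delta\}$. Define
\begin{align*}
 \eta(x)&\coloneqq\chi\big(1-x_N/\delta-|x'-z|^2/\delta^2\big),\\
 F(x)&\coloneqq\big(x',\,x_N-r\eta(x)\big),\\
 J(u)&\coloneqq\big(u'+(b-z)\,\chi(-u_N/r),\,u_N\big),
\end{align*}
and $h\coloneqq J\circ F$ on $H$. Thus $F$ pulls the base out of $H$, and $J$ bends the part outside $H$ towards $b$. The map $h$ is the identity on $H\setminus U$. It moves points by at most $r$, and $h(z,0)=(b,-r)$.

A family of fingers is \emph{separated} if $\|b-\tilde b\|\ge4(r+\tilde r)$ for any two of its members. Their bases are then disjoint. For such a family, with finitely many fingers on each level, let $h$ act as above on each base and as the identity elsewhere. We call $f\coloneqq\Phi\circ h$ the \emph{map of the family}.

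\begin{lem}[properties of fingers]\label{lem:finger}
The map $f$ of a separated family has the following properties.
\begin{enumerate}
\item $f(z,0)=\lambda_j(b,-r)$ for each finger of level $j$.
\item $f=\Phi+\sum\Pi$, with one smooth term $\Pi$ for each finger. This term vanishes outside the base and satisfies $\|\partial^\alpha\Pi\|\le C_\alpha2^{-w(j)}\delta^{-|\alpha|}$.
\item $w(\cdot+c)$ is a modulus of unicity of $f$, where $c$ depends only on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in U$, both $x$ and $h(x)$ lie in $\cball((b,0),2r)$. This ball is contained in $A_j$, because $2r\sqrt N\le2^{-j}/16$. So $f=\Phi+\lambda_j(h-\id)$ on $U$, which gives (1).

In the variables $(v,t)\coloneqq(x-(z,0))/\delta$ we have $\eta=\chi(1-t-|v|^2)$ and
\[
 h(x)-x=\big((b-z)\,\chi(\eta-\delta t/r),\,-r\eta\big).
\]
Since $\|b-z\|\le r$ and $\delta\le r$, its derivatives in $(v,t)$ are bounded by $C_\alpha r$. Together with $\lambda_jr\le2^{-w(j)}$ this gives (2).

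For (3) we show that
\begin{equation}\label{eq:colip}
 \|x-y\|\le C\|h(x)-h(y)\|\qquad(x,y\in H).
\end{equation}
Consider a single finger first. Writing $\chi'$ for the derivative of $\chi$ at the argument that defines $\eta$, we have
\[
 \partial_NF_N=1+(r/\delta)\chi',\qquad\nabla_{x'}F_N=2(r/\delta)\chi'\cdot(x'-z)/\delta .
\]
On $H$, $\chi'\ne0$ implies $|x'-z|<\delta$. Hence $\partial_NF_N\ge1$ and $|\nabla_{x'}F_N|\le2\,\partial_NF_N$. If $x_N-y_N\ge2|x'-y'|$, integration along the segment from $y$ to $x$ gives
\[
 F_N(x)-F_N(y)\ge x_N-y_N-2|x'-y'| .
\]
So in all cases $|x_N-y_N|\le|F_N(x)-F_N(y)|+2|x'-y'|$. As $F$ preserves $x'$, this proves \eqref{eq:colip} for $F$. The inverse of $J$ has Lipschitz constant at most $1+\max\chi'$, so \eqref{eq:colip} holds for $h$.

For a family, this covers all pairs $x,y$ except those in two different bases. Such points satisfy $\|x-y\|\ge3(r+\tilde r)$, and they move by at most $r$ and $\tilde r$. Hence \eqref{eq:colip} holds for them too. Now (3) follows from Lemma~\ref{lem:Phi}(3). The constant from the change of norms is absorbed because $w(i+1)\ge w(i)+1$.
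\end{proof}

We will use the following estimate twice. If a smooth $\Pi$ on a convex set satisfies $\|\partial^\alpha\Pi\|\le a\delta^{-|\alpha|}$ for $|\alpha|\le\sigma+1$, then for $|\alpha|=\sigma$
\begin{equation}\label{eq:holder}
 \|\partial^\alpha\Pi(x)-\partial^\alpha\Pi(y)\|\le Ca\delta^{-\sigma}\min\{1,\|x-y\|/\delta\}\le Ca\delta^{-s}\|x-y\|^\nu .
\end{equation}

\begin{lem}[regularity]\label{lem:reg}
Let $s<\beta$ and $w(j)\coloneqq\lfloor\beta j\rfloor$.
\begin{enumerate}
\item On $[-1,1]^N$ the map $\Phi$ is $s$-smooth, and $\|u-v\|^\beta\le C\|\Phi(u)-\Phi(v)\|$.
\item If each finger of level $j$ in a separated family satisfies $2^{-\beta j}\le C\delta^s$, then the restricted map of the family lies in $\cF(s,\beta,L)$. Here $L$ depends only on $N,s,\beta,C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:Phi}(2), $\|\partial^\alpha\Phi(u)\|\le C_\alpha|u|^{\beta-|\alpha|}$ for $u\ne0$. So the derivatives up to order $\sigma$ tend to $0$ at the origin, and $\Phi$ is $C^\sigma$. Let $|\alpha|=\sigma$ and $|u|\ge|v|$. If $|u-v|\ge|u|/2$, then
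\[
 \|\partial^\alpha\Phi(u)-\partial^\alpha\Phi(v)\|\le C|u|^\nu\le C|u-v|^\nu .
\]
Otherwise the segment from $u$ to $v$ stays at norm at least $|u|/2$, and the difference is at most $C|u|^{\nu-1}|u-v|\le C|u-v|^\nu$. The second claim follows from Lemma~\ref{lem:Phi}(3), with the least $i\in\IN$ such that $2^{-i}<|u-v|$.

(2) By Lemma~\ref{lem:finger}(2) and \eqref{eq:holder}, the terms $\Pi$ are $s$-smooth with a common constant. Their derivatives up to order $\sigma$ are $\bigO(\delta^\nu)$, and their bases are disjoint, so their sum is $C^\sigma$. At most two terms contribute at any two points, so the sum is $s$-smooth with twice that constant. The bound $\|x-y\|^\beta\le L\|f(x)-f(y)\|$ follows from (1) and \eqref{eq:colip}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorems~\ref{thm:smooth}(3) and~\ref{thm:cube}(2)]
Given $n\ge c_0+4$ and a power of two $M\ge4$, put
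\[
 j\coloneqq n-c_0-4,\quad r\coloneqq2^{-j-c_0},\quad b\coloneqq\tfrac342^{-j}e_1,\quad\delta\coloneqq\frac r{4M},\quad Z\coloneqq b+2\delta\{0,\dots,M-1\}^D .
\]
For $z\in Z$ let $f_z$ be the map of the single finger $(b,z,r,\delta)$. The bases are disjoint, and $f_z=\Phi$ outside its base. The dyadic point $q\coloneqq\lambda_j(b,-r)=f_z(z,0)$ does not depend on $z$. A ball of radius $2^{-n}=r/16$ sees at most $M/4+1\le M/2$ values of $z_1$. By Lemma~\ref{lem:adv}, $M^D/6$ queries are needed.

For Theorem~\ref{thm:smooth}(3), take $w(j)\coloneqq\lfloor\beta j\rfloor$ and $M\coloneqq2^{2+\lfloor(\beta/s-1)j\rfloor}$. Then $2^{-\beta j}\le C\delta^s$. By Lemma~\ref{lem:reg}, all $f_z$ lie in one class $\cF(s,\beta,L)$ that is independent of $n$. The same lemma with $\min\{s,1\}$ in place of $s$ gives them a common modulus of continuity.

For Theorem~\ref{thm:cube}(2), take $w\coloneqq\mun$ and $M\coloneqq2^{2+\Delta(j)}$. Lemma~\ref{lem:finger}(3) gives the modulus of unicity. With $m_0\coloneqq\mun(j)$ we have $\delta=2^{-\mc(m_0)-c_0-4}$. So $\Pi$ is bounded by $C2^{-m_0}$ and has Lipschitz constant $C2^{\mc(m_0)-m_0}$. Moreover $\Phi$ has Lipschitz constant $C$.

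Let $\|x-y\|\le2^{-\mc(m)}$. Then $\|\Pi(x)-\Pi(y)\|\le C2^{-m}$. For $m\le m_0$ this follows from the first bound. For $m>m_0$ it follows from the second, because $\mc(m)-\mc(m_0)\ge m-m_0$. Hence $\mc(\cdot+c)$ is a modulus of continuity of $f_z$.
\end{proof}

\begin{rem}[images]
Take $d=e=2$, $s=1$ and $\beta=2$ above. The point $q$ lies in the image of every $f_z$, but at distance at least $\lambda_jr=2^{-\bigO(n)}$ from that of $\Phi$. Telling these cases apart needs $2^{\Omega(n)}$ queries. So the parameterized polynomial bound for $\mathsf{Image}$ on all bi-H\"older functions in \cite[\S5.3]{RN18} cannot hold as stated.
\end{rem}

A homeomorphism onto the cube has no room for a finger. Instead we drag the solution along a thin hidden tube, in such a way that a query inside the tube reveals only its earlier part.

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Taking products with the identity and rescaling, it suffices to treat homeomorphisms of $[-1,1]^2$.

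\emph{The tube.} Let $K\ge8$ be a power of two. Put $\gamma_0\coloneqq0$ and draw $\gamma_1,\dots,\gamma_K$ independently and uniformly from $\{0,\dots,K-1\}$. Define $\gamma(a)\coloneqq\gamma_i+(\gamma_{i+1}-\gamma_i)\chi(a-i)$ on $[i,i+1]$, and extend $\gamma$ by constants outside $[0,K]$. With $\Lambda\coloneqq\max\chi'$ put
\begin{gather*}
 \pi(a)\coloneqq K\chi\big(1-|a-K|/(2\Lambda K)\big),\qquad\Gamma(a,b)\coloneqq(a,\,b+\gamma(a)),\\
 P(a,b)\coloneqq\big(a-\pi(a)\chi(1-4|b|),\,b\big),\qquad h\coloneqq\Gamma\circ P\circ\Gamma^{-1}.
\end{gather*}
These maps are smooth, since $\chi$ is flat at $1$. As $|\pi'|\le1/2$, the map $h$ is a diffeomorphism of the plane. It has the following properties.
\begin{itemize}
\item It is the identity outside the tube $\{|b-\gamma(a)|<1/4\}$ and outside a square $[-CK,CK]^2$.
\item $h(K,\gamma_K)=(0,0)$.
\item $h(a,b)$ depends only on the restriction of $\gamma$ to $(-\infty,a]$, because $\pi\ge0$.
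\item The derivatives of $h-\id$ up to order $\sigma+1$ are bounded by $K^{\bigO(1)}$. Each factor of $h^{-1}$ has Lipschitz constant $\bigO(K)$, so $h^{-1}$ has Lipschitz constant $\bigO(K^3)$.
\end{itemize}

\emph{Queries.} We claim that $T\le K/8$ evaluations of $h$ find $\gamma_K$ within $K/8$ with probability at most $1/2$. Simulate the machine, answering its $t$-th query $(a,b)$ by $h(a,b)$ if $a\le t$ and by $(a,b)$ otherwise. The $t$-th simulated query depends only on the random bits and on $\gamma_1,\dots,\gamma_{t-1}$.

If $a>t$, then $\gamma(a)$ is a convex combination of at most two heights of index at least $t$. One of them has weight at least $1/2$. Given all other heights, at most one of its $K$ values puts the query into the tube. So the simulation differs from the true run with probability at most $T/K\le1/8$. Its output is independent of $\gamma_K$, and hence correct with probability at most $(K/4+1)/K\le3/8$. This proves the claim.

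\emph{Rescaling.} Choose a rational $\beta'$ with $\max\{1,s\}<\beta'<\beta$. Let $\Phi$ belong to $w(j)\coloneqq\lfloor\beta'j\rfloor$. It is a homeomorphism of $[-1,1]^2$, since it is radially increasing and fixes all $u$ with $|u|\ge1$. Put
\[
 K\coloneqq2^{\lfloor\varepsilon j\rfloor},\qquad u_0\coloneqq(\tfrac342^{-j},0),\qquad\tau\coloneqq2^{-j-c}/K,
\]
with $c$ so large that $u_0+\tau[-CK,CK]^2\subseteq A_j$. Let $\tilde h(u)\coloneqq u_0+\tau h((u-u_0)/\tau)$ and $f\coloneqq\Phi\circ\tilde h$.

Then $f-\Phi=\lambda_j(\tilde h-\id)$ has derivatives of order $i\le\sigma+1$ bounded by $K^{\bigO(1)}2^{-\beta'j}2^{ij}$. By \eqref{eq:holder} it is $s$-smooth with constant $K^{\bigO(1)}2^{(s-\beta')j}$. For small $\varepsilon$ this constant, and likewise the one for order $\min\{s,1\}$, is bounded independently of $j$.

The map $\tilde h$ moves points by at most $2^{-j}$. If $\|x-y\|\ge2^{2-j}$, it therefore at most halves their distance, and Lemma~\ref{lem:reg}(1) gives $\|x-y\|^\beta\le C\|f(x)-f(y)\|$. If $\|x-y\|<2^{2-j}$, then
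\[
 \|x-y\|^\beta\le2^{(2-j)(\beta-\beta')}\|x-y\|^{\beta'}\le C\,2^{-j(\beta-\beta')}K^{3\beta'}\|f(x)-f(y)\| ,
\]
and the factor is again bounded for small $\varepsilon$. So all these $f$ lie in one class $\cF(s,\beta,L)$.

One evaluation of $h$ answers a query to the canonical oracle of $f$. Finally, $f^{-1}(\lambda_ju_0)=u_0+\tau(K,\gamma_K)$. Precision $n\coloneqq j+c+3$ thus gives $\gamma_K$ within $K/8$, which requires more than $K/8=\Omega(2^{\varepsilon n})$ queries.
\end{proof}

\section{Non-uniform bounds}\label{sec:nonuniform}

We now consider single polynomial-time computable functions in the sense of \cite{Ko91}. We say that $f$ has a \emph{polynomial-time inverse} if some machine, given $0^n$ and oracle approximations to any $y\in f[I^d]$, finds $f^{-1}(y)$ within $2^{-n}$ in time polynomial in $n$.

\begin{cor}[easy functions]\label{cor:easy}
A polynomial-time computable $f\colon I^d\to\IR^e$ has a polynomial-time inverse in each of these cases:
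\begin{enumerate}
\item $f\in\cF(s,\beta,L)$ with $s\ge\beta$;
\item $f$ is $C^\infty$ and has a modulus of unicity in $\bigO(n)$;
\item $f$ is Gevrey and has a polynomial modulus of unicity.
\end{enumerate}
\end{cor}

\begin{proof}
Ask for an approximation $q$ of $y$ satisfying \eqref{eq:promise}, and answer the queries to $\phi$ by computing $f$. Theorems~\ref{thm:smooth}(1) and~\ref{thm:gevrey} then give (1) and (3). In case (2), $f\in\cF(\beta,\beta,L)$ for some $\beta$ and $L$.
\end{proof}

The next theorem shows that these hypotheses are sharp unless $\PT=\UP$. For $d=e=2$, its second part is the smooth version of Ko's function asked for in \cite{RN18}.

\begin{thm}[hard functions]\label{thm:up}
Assume $\PT\ne\UP$ and $D\ge1$. Each of the following classes contains a polynomial-time computable $f\colon I^d\to\IR^e$ without a polynomial-time inverse:
\begin{enumerate}
\item $\cF(s,\beta,L)$, for any $s<\beta$ and sufficiently large $L$;
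\item the $C^\infty$ functions with a modulus of unicity in $\bigO(n\,\omega(n))$. Here $\omega\colon\IN\to\IN\setminus\{0\}$ is any unbounded non-decreasing function such that $0^n\mapsto0^{\omega(n)}$ is computable in polynomial time.
\end{enumerate}
\end{thm}

Each positive instance of a $\UP$ problem gets one finger. The tip of the finger encodes the instance, and its base encodes the witness. Uniqueness of the witness keeps the function injective.

\begin{proof}
Let $Y\in\UP\setminus\PT$ have the polynomial-time verifier $V$. After padding, each word $t\in Y$ of length $l$ has exactly one witness $v$, also of length $l$, and other words have none. We may assume $l\ge1$, and we read $t$ and $v$ as integers below $2^l$. For a constant $K\ge1$ chosen below, put
\[
 j\coloneqq Kl,\quad r\coloneqq2^{-j-l-c_0},\quad\delta\coloneqq2^{-l-2}r,\quad b\coloneqq(\tfrac342^{-j}+8rt)\,e_1,\quad z\coloneqq b+2\delta v\,e_1 .
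\]
This is a finger of level $j$, since $8rt\le2^{-j}/16$ and $\|z-b\|+\delta\le r/2$.

The fingers for $t\in Y$ form a separated family. On one level, their points $b$ are at least $8r$ apart. For levels $j<\tilde j$, they are at least $\frac{11}{32}2^{-j}$ apart, which exceeds $4(r+\tilde r)$. Let $f$ be the restricted map of this family.

\emph{Regularity.} For (1), take $w(j)\coloneqq\lfloor\beta j\rfloor$ and an integer $K$ with $s(K+2)\le\beta K$. Since $\delta=2^{-(K+2)l-c_0-2}$, Lemma~\ref{lem:reg}(2) applies.

For (2), take $K\coloneqq1$ and $w(j)\coloneqq j\,\omega(\lfloor j/2\rfloor)$. By Lemmas~\ref{lem:Phi}(2) and~\ref{lem:finger}(2), the derivatives of order $i$ at distance about $2^{-j}$ from the origin are at most $C_i2^{3ij-w(j)}$. This tends to $0$ for every $i$. The bases accumulate only at the origin, so $f$ is $C^\infty$. Its modulus of unicity is $w(n+c)$, which is at most $2n\,\omega(n)$ for $n\ge c$.

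\emph{Computing $f$.} In both cases $f$ is H\"older continuous, so it suffices to approximate it at dyadic points $p\ne0$. Find $j$ with $2^{-j-1}<|p|\le2^{-j}$, if there is one. This $j$ is at most linear in the length of $p$, and only a base of level $j$ can contain $p$. Rounding $(p_1-\frac342^{-j})/(8r)$ gives the only possible $t$. Rounding $(p_1-b_1)/(2\delta)$ then gives the only possible $v$. One call of $V$ decides whether this finger exists. It remains to evaluate the explicit formulas of Section~\ref{sec:hard}, in which all scaling factors have polynomially many bits.

\emph{Inverting $f$.} Suppose $f$ had a polynomial-time inverse. Given $t$, compute the dyadic point $q\coloneqq\lambda_j(b,-r)$, which does not involve $v$. Run the inverting machine on $q$ with error $\delta/2$, and stop it if it exceeds its time bound. From the first coordinate $p_1$ of its output, round $(p_1-b_1)/(2\delta)$ to an integer $v$. Accept if and only if $v$ is a witness for $t$.

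If $t\in Y$, then $q=f(z,0)$ by Lemma~\ref{lem:finger}(1), so the witness is found. If $t\notin Y$, no witness exists. Thus $Y\in\PT$, a contradiction.
\end{proof}

\section{Future research}

For homeomorphisms of the cube and $\max\{1,s\}<\beta$, the optimal exponent lies between the $\varepsilon$ of Theorem~\ref{thm:homeo} and $(d-1)(\beta/s-1)$. We have not determined it. The non-uniform lower bounds assume $\PT\ne\UP$, while Ko's general upper bound assumes $\PT=\NP$; is there a discrete complexity statement equivalent to the existence of hard inverses? Finally, we kept the dimension fixed. It would be interesting to know which additional parameters make the cost of $\Inv$ polynomial in $d$ as well.

\end{document}
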